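\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\rmd}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\bm n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title[The Lyapunov spectrum under discretization]{Convergence and sharp rate for the Lyapunov spectrum under discretization of elliptic stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37M25, 37H15, 60H35, 65C30}
\keywords{Lyapunov spectrum $\cdot$ Euler scheme $\cdot$ Projective process $\cdot$ Almost-sure stability $\cdot$ Sharp convergence rate}

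\begin{abstract}
The Lyapunov exponents of a stochastic differential equation are usually computed from a time discretization. The classical justification requires the projective process to be nondegenerate. We remove this requirement. For every smooth elliptic diffusion on a torus and every smooth linear equation driven by it, in particular its variational equation, we prove that the whole Lyapunov spectrum of the Euler scheme with truncated Gaussian increments converges. The error is $O(1/|\log\tau|)$ in the step size $\tau$, and it is algebraic for simple exponents. No irreducibility or spectral gap is assumed, and the result holds for a general class of schemes. We then exhibit an analytic elliptic equation on the two-dimensional torus whose top exponent is shifted by at least $c/|\log\tau|$. Thus the logarithmic rate is sharp, and the classical first-order estimate cannot hold under ellipticity alone.
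\end{abstract}
\maketitle

\section{Introduction}
The Lyapunov exponents of a stochastic differential equation (SDE) decide whether its solutions are almost surely stable or depend sensitively on their initial data \cite{Arnold}. They are seldom known in closed form, and what one computes in practice are the exponents of a time discretization. Since an exponent is an infinite-time limit, error bounds on finite intervals do not by themselves justify this computation.

We study the system
\begin{equation}\label{SDE}
\left\{\begin{aligned}
\rmd X_t&=b(X_t)\rmd t+\textstyle\sum_{j=1}^q\sigma_j(X_t)\rmd W^j_t, && X_0=x\in\T^d,\\
\rmd Y_t&=A_0(X_t)Y_t\rmd t+\textstyle\sum_{j=1}^qA_j(X_t)Y_t\rmd W^j_t, && Y_0=I\in\R^{m\times m},
\end{aligned}\right.
\end{equation}
where $\T^d=\R^d/(2\pi\mathbb Z)^d$, all coefficients are smooth, and $\sum_j\sigma_j\sigma_j^\top$ is positive definite. If $m=d$, $A_0=Db$ and $A_j=D\sigma_j$, then $Y$ is the derivative of the stochastic flow. If $d=1$, $X=x+W^1$ and the $A_j$ are constant, we obtain the general linear SDE with constant coefficients. Let $\lambda_1\ge\dots\ge\lambda_m$ be the Lyapunov exponents of $Y$, and let $\lambda_1^\tau\ge\dots\ge\lambda_m^\tau$ be those of a discretization with step size $\tau$.

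The convergence theory goes back to Talay \cite{Talay} for linear equations and to Grorud and Talay \cite{GT} for nonlinear ones. They obtain first-order error bounds under nondegeneracy hypotheses on the projective process, which records the position and the direction of a tangent vector. Such hypotheses do not follow from the ellipticity of $X$. They fail in the presence of an invariant subbundle, for instance for product and triangular systems. Later work provides algorithms for the whole spectrum \cite{CBJ} and stability results for particular classes of equations \cite{HMY,HTT,CHW}. The scarcity of lower bounds for numerical exponents is pointed out in \cite{HTT}. To our knowledge, the following question has remained open.
\begin{itemize}
\item[(Q1)] Does $\lambda_i^\tau$ converge to $\lambda_i$ for every $i$ when nothing is assumed about the projective process?
\end{itemize}

The difficulty is familiar from products of random matrices, whose exponents can be discontinuous when there is an invariant subspace \cite{Kifer}. For independent matrices with compact support, and perturbations that move the support only slightly, continuity was proved by Bocker-Neto and Viana \cite{BV} in dimension two and by Avila, Eskin and Viana \cite{AEV} in all dimensions. Moduli of continuity were obtained in dimension two by Tall and Viana \cite{TV}, and for a simple top exponent by Barrientos \cite{B1}. For cocycles over random maps, Barrientos \cite{B2} proves H\"older continuity assuming quasi-irreducibility and a spectral gap. None of these results covers \eqref{SDE}: its matrices are dependent and unbounded, it may be reducible, and its exponents may be multiple. This leaves a second question.
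\begin{itemize}
\item[(Q2)] If the exponents converge, at what rate? Does the first order survive?
\end{itemize}

We answer both questions for the Euler scheme with truncated Gaussian increments. For (Q1), Theorem \ref{thm:main} shows that
\[
\max_{1\le i\le m}|\lambda_i^\tau-\lambda_i|\le \frac{C}{|\log\tau|}
\]
for every system \eqref{SDE}, and that the error is $O(\tau^\beta)$ for some $\beta>0$ when $\lambda_i$ is simple. The theorem holds for every scheme with three finite-time properties listed in Section \ref{Sec:scheme}. For (Q2), Theorem \ref{thm:sharp} gives an analytic elliptic SDE on $\T^2$ with $\lambda_1^\tau-\lambda_1\ge c/|\log\tau|$. Hence the rate is optimal, and no positive order of convergence holds in general. Inverse logarithmic laws are known for weakly coupled chaotic systems \cite{Daido} and for special products of $2\times2$ matrices \cite{GG,DSS}. In our example the weak coupling is produced by the discretization error itself.

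There are two main obstacles. The first is that the scheme need not preserve the \emph{equator}, that is, the invariant subbundle of slowly growing vectors, and a numerical vector may be trapped near it for an uncontrolled time. We bound the mean trapping time by a downward induction on the dimension of the trapped subspace. The use of a repulsion function and of an induction on dimension follows \cite{AEV}. Our induction step is different. We compare a given subspace with the one that stays trapped longest, and observe that the two cannot both stay trapped for long. The second obstacle is the absence of a spectral gap. We handle it by showing that the exact cocycle has fluctuations of order at most $\sqrt n$ after time $n$, with no irreducibility assumption.

Section \ref{Sec:prelim} introduces the exponents and the numerical methods. Section \ref{Sec:upper} proves a general upper estimate. Section \ref{Sec:conv} proves the convergence of the spectrum, using two propositions that are proved in Section \ref{Sec:proofs}. Section \ref{Sec:sharp} shows that the rate is sharp. The appendix contains the finite-time estimates.

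\section{Preliminary}\label{Sec:prelim}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm, and we represent points of projective space by unit vectors. The step size $\tau$ is always sufficiently small, and
\[
L:=|\log\tau|.
\]
The positive constants $C$ and $c$ may depend on the system and on the scheme, but not on $\tau$ or on the initial data.

\subsection{Lyapunov exponents}
Let $P_t$ be the transition semigroup of $X$. By ellipticity it has a continuous positive density. Hence $\osc P_1f\le(1-c)\osc f$ for bounded $f$, and $X$ has a unique stationary measure $\pi$, with a continuous positive density. For $0<t\le1$ and $p\ge2$ we have the standard bounds
\begin{equation}\label{basic}
\|P_t(x,\cdot)-P_t(x',\cdot)\|_{\rm TV}\le Ct^{-1/2}|x-x'|,\qquad
\E_x\sup_{s\le t}\|Y_s^{\pm1}-I\|^p\le C_p\,t^{p/2}.
\end{equation}
The first follows from the Bismut--Elworthy--Li formula \cite{EL}. These facts also hold on every finite cover of $\T^d$.

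By the multiplicative ergodic theorem \cite[Chapter 3]{Arnold}, the limits
\[
\Lambda_r:=\lambda_1+\dots+\lambda_r=\lim_{t\to\infty}\frac1t\log\|\wedge^rY_t\|
\]
exist almost surely and are constant. This holds for every initial point, because the law of $X_1$ is absolutely continuous. By It\^o's formula, $(X,\wedge^rY)$ again solves a system of the form \eqref{SDE}.

\subsection{Numerical method}\label{Sec:scheme}
A \emph{scheme} is a sequence $(X^\tau_k,Y^\tau_k)$ with $X_0^\tau=x$ and $Y^\tau_k=J_k\cdots J_1$, where the conditional law of $(X^\tau_{k+1},J_{k+1})$ given the past is a fixed function of $X^\tau_k$. We call it \emph{admissible} if, for some $\kappa\in(0,\frac12]$, the following hold uniformly in $x$.
\begin{itemize}
\item[(S1)] \emph{Small steps.} Almost surely, $|X_1^\tau-x|+\|J_1-I\|\le C\tau^\kappa$.
\item[(S2)] \emph{Strong convergence.} For each $T$, the scheme can be coupled with \eqref{SDE} so that, for all $p\ge2$,
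\[
\E\max_{k\tau\le T}\big(|X^\tau_k-X_{k\tau}|+\|Y_k^\tau-Y_{k\tau}\|\big)^p\le C_{p,T}\,\tau^{\kappa p},\qquad
\E\max_{k\tau\le T}\|(Y_k^\tau)^{-1}\|^p\le C_{p,T}.
\]
\item[(S3)] \emph{Densities.} The density of $X_1^\tau$ is at most $C\tau^{-d/2}$. For $k=\lceil1/\tau\rceil$, and hence for all larger $k$, the density of $X_k^\tau$ lies between $c$ and $C$.
\end{itemize}
Exterior powers of admissible schemes are admissible. By (S1) and (S3), the numerical exponents
\[
\Lambda_r^\tau:=\lambda_1^\tau+\dots+\lambda_r^\tau=\lim_{k\to\infty}\frac1{k\tau}\log\|\wedge^rY^\tau_k\|
\]
exist almost surely and do not depend on $x$. By (S2), they are bounded uniformly in $\tau$.

Our basic example is the Euler scheme
\begin{equation}\label{Euler}
X^\tau_{k+1}=X_k^\tau+\tau b(X_k^\tau)+\sum_j\sigma_j(X_k^\tau)\zeta_k^j,\qquad
J_{k+1}=I+\tau A_0(X_k^\tau)+\sum_jA_j(X_k^\tau)\zeta_k^j,
\end{equation}
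where the $\zeta_k$ are independent with law $N(0,\tau I_q)$ conditioned on $|\zeta_k|\le\tau^{1/3}$. Truncating the increments is a standard device; see, e.g., \cite{MRT}. For the variational equation, $J_{k+1}$ is the derivative of the Euler map.

\begin{lemma}\label{le:Euler}
The scheme \eqref{Euler} is admissible with $\kappa=\frac13$.
\end{lemma}

From now on we fix an admissible scheme. Given an integer $\ell\ge1$, a \emph{block} consists of $N=\lceil\ell/\tau\rceil$ steps. We write $x_k$ for the position after $k$ blocks and $M_k$ for the product of the step matrices in the $k$th block. The exact counterpart of $M_k$ is $\hat Y_k=Y_{k\ell}Y_{(k-1)\ell}^{-1}$.

\begin{lemma}\label{le:coupling}
Let $\alpha=\kappa/10$. For all $x$ and $n$, the blocks and the exact solution started at $x$ can be coupled so that
\[
\PP\big(\|M_k-\hat Y_k\|\le\tau^\alpha\ \text{for all }k\le n\big)\ge1-n\tau^\alpha .
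\]
This remains true if the transition law of the blocks is changed by $O(\tau)$ in total variation.
\end{lemma}

Both lemmas are proved in Appendix \ref{App}.

\section{Upper estimate of $\lambda_1^\tau$}\label{Sec:upper}
We first bound the fluctuations of the exact cocycle. The proof adapts Furstenberg's argument on atoms of maximal mass \cite{F} and the martingale of stationary measures (see \cite{BQ}) to the system \eqref{SDE}.

\begin{prop}\label{prop:fluct}
Let $D_n=\max_{0\le i\le j\le n}\big(\log\|Y_jY_i^{-1}\|-\lambda_1(j-i)\big)$, the maximum being over integers. Then $\E_xD_n\le C\sqrt n$.
\end{prop}

\begin{proof}
\emph{Step 1: decomposition.} Lift $X$ to $\R^d$. An \emph{invariant field} is a continuous family of subspaces $E(x)\subset\R^m$, $x\in\R^d$, that is periodic under some lattice $(2\pi k\mathbb Z)^d$ and satisfies $Y_tE(x)=E(X_t)$ almost surely for all $x$ and $t$. Choose a strictly increasing chain of invariant fields from $\{0\}$ to $\R^m$ of maximal length, and work on a finite cover of $\T^d$ on which all of them are defined.

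For consecutive members $E'\subset E''$, put $H=E''\cap(E')^\perp$. Let $G_t:H(x)\to H(X_t)$ be $Y_t$ followed by the orthogonal projection onto $H(X_t)$. Then $G$ is an invertible cocycle with $\|G_t^{\pm1}\|\le\|Y_t^{\pm1}\|$. Steps 2--4 concern one such $G$.

\emph{Step 2: a harmonic family.} For a Borel family $\mu=(\mu_x)$ of probability measures on the projective spaces of $H(x)$, put
\[
(\mathcal U_t\mu)_x=\E_x\big[(G_t^\top)_*\mu_{X_t}\big].
\]
This defines a semigroup. For unit $u\in H(X_t)$, the distance $|G_t^\top u-u|$ is bounded by $\|Y_t-I\|$ plus the distance between the projections onto $H(x)$ and $H(X_t)$. Hence \eqref{basic} gives, for $t\le 1$ and $f$ of Lipschitz norm at most one,
\begin{equation}\label{equi}
|(\mathcal U_t\mu)_x(f)-(\mathcal U_t\mu)_{x'}(f)|\le Ct^{-1/2}|x-x'|+\epsilon(t).
\end{equation}
Here $\epsilon(t)\to0$ as $t\to0$, independently of $\mu$, and $\epsilon(t)\le C\sqrt t$ if $H=\R^m$. Thus the families $\mathcal U_s\mu$, $s\ge1$, are equicontinuous in $x$. A limit point of $n^{-1}\int_1^{n+1}\mathcal U_s\mu\,\rmd s$ is a continuous family $\nu$ with $\mathcal U_t\nu=\nu$ for all $t$.

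We claim that no $\nu_x$ charges a proper subspace of $H(x)$. Otherwise, let $r$ be the least dimension of a subspace charged by some $\nu_x$. The function $(x,F)\mapsto\nu_x(F)$ on $r$-dimensional subspaces is upper semicontinuous, so it has a maximum $a>0$. Let $\mathcal S(x)=\{F:\nu_x(F)=a\}$. Distinct $r$-dimensional subspaces meet in null sets, so $k:=\max_x\#\mathcal S(x)$ is finite. Since $\nu_x(F)=\E_x\,\nu_{X_t}((G_t^\top)^{-1}F)$, we have
\begin{equation}\label{atoms}
(G_t^\top)^{-1}\mathcal S(x)\subset\mathcal S(X_t)\qquad\text{almost surely}.
\end{equation}
As the transition density is positive, $\#\mathcal S(y)=k$ for almost every $y$.

If $y_n\to y$ and $\#\mathcal S(y_n)=k$, then along a subsequence the $k$ subspaces converge to elements of $\mathcal S(y)$. The limits are distinct, since a double limit would have mass at least $2a$. Hence $\#\mathcal S\equiv k$ and $\mathcal S$ is continuous. On $\R^d$ it therefore splits into $k$ continuous sections. Translations by periods permute these sections, so each of them is periodic. By \eqref{atoms} and the continuity of paths, each section $F$ satisfies $(G_t^\top)^{-1}F(x)=F(X_t)$. Then $E'\oplus(H\cap F^\perp)$ is an invariant field strictly between $E'$ and $E''$. This contradicts maximality and proves the claim.

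\emph{Step 3: every vector grows like the norm.} By compactness, there is $\eta\in(0,1)$ such that
\[
\nu_x\{u:|\langle u,v\rangle|\le2\eta\}\le\tfrac14\qquad\text{for all $x$ and all unit $v\in H(x)$}.
\]
Fix $x$ and $v$. Choose a continuous $f$ with values in $[0,1]$, equal to $1$ where $|\langle u,v\rangle|\le\eta$ and to $0$ where $|\langle u,v\rangle|\ge2\eta$. Then $((G_t^\top)_*\nu_{X_t})(f)$ is a nonnegative continuous martingale that starts at or below $\frac14$.

Suppose that $|G_tv|\le\eta^2\|G_t\|$, and let $v_*$ be a top left singular vector of $G_t$. Every unit $u$ with $|\langle u,v_*\rangle|>2\eta$ satisfies $|\langle G_t^\top u,v\rangle|\le\eta|G_t^\top u|$, so the martingale is at least $\frac34$. By Doob's inequality, such a time $t$ exists with probability at most $\frac13$.

At the first such time, restart the argument with the current direction, and repeat. At least $j$ restarts occur with probability at most $3^{-j}$. Up to the $j$th restart, submultiplicativity gives $\|G_t\|/|G_tv|\le\eta^{-2j}$. Therefore
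\begin{equation}\label{align}
\E_x\sup_{t\ge0}\big(\log(\|G_t\|/|G_tv|)\big)^2\le C.
\end{equation}

\emph{Step 4: fluctuations of $G$.} Let $a_n(x)=\E_x\log\|G_n\|$. Both $a_{n+1}-a_n$ and $a_{n+1}-P_1a_n$ are bounded uniformly in $n$. Hence $\osc a_n\le C+(1-c)\osc a_n$, that is, $\osc a_n\le C$. By \eqref{align} and the Markov property, $a_{n+k}=a_n+a_k+O(1)$. So there is a constant $\lambda_H\le\lambda_1$ with
\[
\E_x\log|G_nv|=n\lambda_H+O(1)
\]
uniformly in $n$, $x$ and unit $v$. The Doob martingale of $\log|G_nv|-n\lambda_H$ thus equals $\log|G_kv|-k\lambda_H+O(1)$ at time $k$, and its increments are bounded in mean square. Consequently,
\[
\E\max_{k\le n}\big|\log|G_kv|-k\lambda_H\big|\le C\sqrt n.
\]
By \eqref{align} applied at time $i$, we have $\log\|G_jG_i^{-1}\|\le\log|G_jv|-\log|G_iv|+\xi_i$ for all $j\ge i$, with $\E\xi_i^2\le C$. Since $\E\max_{i\le n}\xi_i\le C\sqrt n$, the proposition holds with $G$ in place of $Y$.

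\emph{Step 5: conclusion.} The matrices $Y_kY_{k-1}^{-1}$ are block triangular with respect to the spaces $H$. Expanding their product writes $Y_jY_i^{-1}$ as a sum of at most $(n+2)^m$ terms. Each term is a product of at most $m$ factors of the form $G_{j'}G_{i'}^{-1}$ and at most $m-1$ off-diagonal entries of unit-time matrices. Now use Step 4 and the bound $\E\max_{k\le n}\log^+\|Y_kY_{k-1}^{-1}\|\le C\sqrt n$.
\end{proof}

\begin{thm}\label{thm:upper}
It holds that $\lambda_1^\tau\le\lambda_1+C/L$.
\end{thm}

\begin{proof}
Take $\ell=1$ and $n=\lfloor\varepsilon L^2\rfloor$, with $\varepsilon>0$ a small constant. By Proposition \ref{prop:fluct} and Lemma \ref{le:coupling}, with probability at least $\frac12$ we have $D_n\le\alpha L/2$ and $\|M_k-\hat Y_k\|\le\tau^\alpha$ for all $k\le n$. On this event, expanding the product around the $\hat Y_i$ gives
\[
e^{-k\lambda_1}\|M_k\cdots M_1\|\le e^{D_n}\big(1+\tau^\alpha e^{D_n-\lambda_1}\big)^k\le 2\tau^{-\alpha/2}\le e^L,\qquad k\le n.
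\]
Let $\varsigma$ be the first $k$ with $\log\|M_k\cdots M_1\|-k\lambda_1>L$, or $n$ if there is no such $k\le n$. Then, for every initial point, $\E\varsigma\ge n/2$ and
\[
\E\big[\log\|M_\varsigma\cdots M_1\|-\varsigma\lambda_1\big]\le L+|\lambda_1|+\E\max_{k\le n}\log^+\|M_k\|\le CL.
\]
Repeat this construction from time $\varsigma$, and so on. For fixed $\tau$, both quantities above are bounded random variables. Submultiplicativity and the strong law for martingale differences therefore give $N\tau\lambda_1^\tau-\lambda_1\le2CL/n$. Since $N\tau=1+O(\tau)$, the theorem follows.
\end{proof}

\section{Convergence of the numerical Lyapunov spectrum}\label{Sec:conv}
We now prove a two-sided estimate when the top exponent is simple, and then deduce the general case. Until Theorem \ref{thm:main} we assume that $\lambda_1>\lambda_2$, where $\lambda_2=-\infty$ if $m=1$.

\subsection{The equator}
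The next proposition is a version for \eqref{SDE} of the theory of Furstenberg--Kifer \cite{FK} and Le Page \cite{LP}. It is proved in Section \ref{Sec:proofs}.

\begin{prop}\label{prop:equator}
There are $\theta\in(0,1]$ and a $\frac12$-H\"older family of subspaces $E(x)\subsetneq\R^m$, $x\in\T^d$, with $Y_tE(x)=E(X_t)$ almost surely, such that the following hold. Let $\Pi_x$ be the orthogonal projection onto $E(x)^\perp$ and put $\rho(x,v)=|\Pi_xv|/|v|$. For all integers $k\ge0$, unit vectors $\n\perp E(x)$ and vectors $v\notin E(x)$,
\begin{gather}
\E_x\left(\frac{\|Y_k(I-\Pi_x)\|}{|\Pi_{X_k}Y_k\n|}\right)^\theta\le Ce^{-ck},\label{repel}\\
\left|\E_x\log\frac{|Y_{k+1}v|}{|Y_kv|}-\lambda_1\right|\le C\rho(x,v)^{-\theta}e^{-ck}.\label{relax}
\end{gather}
\end{prop}

For a nonzero subspace $F$, put $\rho(x,F)=\max_{0\ne v\in F}\rho(x,v)$.

\subsection{Stopped blocks}
We need blocks for which the error in the invariance of $E$ is small almost surely, and whose endpoint still has a bounded density. Fix $\ell$ so that the left side of \eqref{repel} is at most $1/200$ for $k=\ell$. Put
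\[
K=\tau^{-a},\qquad\delta=\tau^{\kappa/4},\qquad 0<a\le\frac{\kappa}{400m},
\]
so that $\delta\le K^{-100m}$. The constant $a$ will be chosen in the proof of Theorem \ref{thm:gap}.

Start the scheme at $x$. An \emph{alarm} occurs at the first $k$ for which
\[
\max\big(\|Y_k^\tau\|,\|(Y_k^\tau)^{-1}\|\big)>K/2\qquad\text{or}\qquad\|\Pi_{X_k^\tau}Y_k^\tau(I-\Pi_x)\|>\delta/2 .
\]
The \emph{stopped block} ends one step after the alarm or at step $N$, whichever comes first. Denote its final position by $x'$ and its matrix by $M$, and write
\[
\Pi=\Pi_x,\qquad\Pi'=\Pi_{x'},\qquad\mu=\|M(I-\Pi)\|.
\]

\begin{lemma}\label{le:block}
The following hold uniformly in $x$ and in unit vectors $\n\perp E(x)$.
\begin{itemize}
\item[(a)] The stopped block has $N$ steps with probability $1-O(\tau)$, all moments of $\|M^{\pm1}\|$ are bounded, and $x'$ has a density between $c$ and $C$.
\item[(b)] Almost surely, $\|M^{\pm1}\|\le K$, $\|\Pi'M(I-\Pi)\|\le\delta$ and $|\Pi'M\n|\ge1/(2\|M^{-1}\|)$.
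\item[(c)] $\E(\mu/|\Pi'M\n|)^\theta\le1/100$.
\end{itemize}
\end{lemma}

\begin{proof}
For the exact solution, $\Pi_{X_t}Y_t(I-\Pi_x)=0$. By (S2) and the H\"older continuity of $\Pi$, an alarm therefore occurs within $N$ steps with probability $O(\tau^p)$ for every $p$. The moment bounds also follow from (S2).

On the event of an alarm before step $N$, both $x'$ and $X_N^\tau$ are obtained by taking at least one further step after the alarm. By (S3), their laws restricted to this event have densities $O(\tau^{p-d/2})$. Off this event the two points coincide. So (a) follows from (S3).

The block ends at most two steps after a time that precedes any alarm. By (S1), one such step multiplies $\|(Y_k^\tau)^{\pm1}\|$ by at most $1+C\tau^\kappa$, and changes $\Pi_{X_k^\tau}Y_k^\tau(I-\Pi_x)$ by at most $CK\tau^{\kappa/2}=o(\delta)$. This gives the first two bounds in (b). The matrix $\tilde M=M-\Pi'M(I-\Pi)$ satisfies $\|\tilde M^{-1}\|\le2\|M^{-1}\|$ and maps $E(x)$ onto $E(x')$. Hence $|\Pi'M\n|=\dist(\tilde M\n,\tilde ME(x))\ge1/\|\tilde M^{-1}\|$.

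Finally, the ratio in (c) is at most $2\|M\|\|M^{-1}\|$. By (S2), its difference from the ratio in \eqref{repel} with $k=\ell$ tends to zero in probability, uniformly in $x$ and $\n$. Uniform integrability gives (c).
\end{proof}

In the rest of this section and in Section \ref{Sec:proofs}, $(x_k,M_k)$ denotes the sequence of successive stopped blocks. The following proposition is the key estimate. It says that the numerical direction is rarely close to the equator, and it is proved in Section \ref{Sec:proofs}.

\begin{prop}\label{prop:occupation}
If $\rho(x,v)\ge\frac12$ and $v_k=M_k\cdots M_1v$, then
\[
\limsup_{n\to\infty}\frac1n\sum_{k<n}\PP\big(\rho(x_k,v_k)<K^{-10m-1}\big)\le CL^{m-1}K^{-\theta}.
\]
\end{prop}

\subsection{Estimate of $\lambda_i^\tau$}
We now write the numerical exponent as an ergodic average, and play the relaxation \eqref{relax} against a finite-time error. Comparisons of this type are used, for ergodic projective processes, in \cite{Talay,CHW}.

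\begin{thm}\label{thm:gap}
If $\lambda_1>\lambda_2$, then $|\lambda_1^\tau-\lambda_1|\le C\tau^\beta$ for some $\beta>0$.
\end{thm}

\begin{proof}
Let $j=\lfloor\varepsilon L\rfloor$ and $\gamma(x,v)=\E_x\log(|v_{j+1}|/|v_j|)$. By Lemma \ref{le:block}(a), $|\gamma|\le C$. Put
\[
B=\prod_{k\le j+1}\big(1+\|\hat Y_k\|+\|\hat Y_k^{-1}\|\big).
\]
Since $\E B\le C^{j+1}$, we can fix $\varepsilon>0$, independently of $a$, so that $\E B\le\tau^{-\alpha/8}$.

By Lemma \ref{le:coupling}, outside an event of probability $O(\tau^{\alpha/8})$ we have $B\le\tau^{-\alpha/4}$ and $\|M_k-\hat Y_k\|\le\tau^\alpha$ for all $k\le j+1$. In that case, for unit $v$ and $k\le j+1$,
\[
|v_k-Y_{k\ell}v|\le k\tau^\alpha B,\qquad |Y_{k\ell}v|\ge1/B,
\]
so $\log|v_k|$ and $\log|Y_{k\ell}v|$ differ by $O(L\tau^{\alpha/2})$. On the exceptional event, apply the Cauchy--Schwarz inequality to the logarithmic increments over the last block. Together with \eqref{relax}, this gives
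\begin{equation}\label{gamma}
|\gamma(x,v)-\ell\lambda_1|\le C\tau^{\alpha/16}+C\rho(x,v)^{-\theta}\tau^{c_1},
\end{equation}
with $c_1>0$ independent of $a$. We now fix $a$ so that also $(10m+1)a\le c_1/2$.

By the multiplicative ergodic theorem and Fubini's theorem, there is $v$ with $\rho(x,v)\ge\frac12$ that almost surely grows at the rate $\lambda_1^\tau$ under the scheme. The mean duration of a stopped block is $\ell+O(\tau)$. Bounded convergence and the Markov property therefore yield
\[
\ell\lambda_1^\tau=\frac1n\sum_{k<n}\E\,\gamma(x_k,v_k)+O(\tau)+o(1),\qquad n\to\infty.
\]
Use \eqref{gamma} when $\rho(x_k,v_k)\ge K^{-10m-1}$, and Proposition \ref{prop:occupation} otherwise. We obtain
\[
|\lambda_1^\tau-\lambda_1|\le C\big(\tau^{\alpha/16}+\tau^{c_1/2}+L^{m-1}\tau^{a\theta}\big).\qedhere
\]
\end{proof}

We can now state the main result. No assumption is made on the spectrum.

\begin{thm}\label{thm:main}
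For every system \eqref{SDE} and every admissible scheme, in particular \eqref{Euler}, there are $C,\beta>0$ such that for all sufficiently small $\tau$,
\[
\max_{1\le i\le m}|\lambda_i^\tau-\lambda_i|\le\frac C{|\log\tau|}.
\]
Moreover, $|\Lambda_r^\tau-\Lambda_r|\le C\tau^\beta$ whenever $\lambda_r>\lambda_{r+1}$ or $r=m$. In particular, $|\lambda_i^\tau-\lambda_i|\le C\tau^\beta$ for every simple exponent $\lambda_i$.
\end{thm}

\begin{proof}
If $\lambda_r>\lambda_{r+1}$ or $r=m$, the top exponent $\Lambda_r$ of $\wedge^rY$ is simple. So Theorem \ref{thm:gap} gives the second assertion. Theorem \ref{thm:upper} gives $\Lambda_r^\tau\le\Lambda_r+C/L$ for every $r$.

Let $\lambda_{i+1}=\dots=\lambda_j=\lambda$ be a maximal group of equal exponents, and put $\Lambda_0=\Lambda_0^\tau=0$. The second assertion applies to $\Lambda_i$ and $\Lambda_j$, whence
\[
\lambda^\tau_{i+1}=\Lambda^\tau_{i+1}-\Lambda^\tau_i\le\lambda+C/L,\qquad
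\lambda^\tau_j=\Lambda^\tau_j-\Lambda^\tau_{j-1}\ge\lambda-C/L.
\]
The other numerical exponents of the group lie between these two.
\end{proof}

\begin{coro}
If $\lambda_i\neq0$, then $\lambda_i^\tau$ has the sign of $\lambda_i$ for all sufficiently small $\tau$. In particular, admissible schemes preserve almost-sure exponential stability $(\lambda_1<0)$ and instability $(\lambda_1>0)$.
\end{coro}

\begin{remark}
Condition {\rm(S1)} is used in an essential way in Lemma \ref{le:block}. It excludes rare large steps, which are the cause of the discontinuity in \cite{Kifer}. We do not treat untruncated Gaussian increments, degenerate diffusions or noncompact state spaces.
\end{remark}

\section{Proofs of the propositions in Section \ref{Sec:conv}}\label{Sec:proofs}

\subsection{Proof of Proposition \ref{prop:equator}}
\emph{Step 1: construction of $E$.} By the multiplicative ergodic theorem, the vectors with growth rate less than $\lambda_1$ almost surely form a hyperplane $s^\perp$, where $s$ is a random unit vector defined up to sign. Let $s_t$ be the same vector for the path shifted by $t$. Then $Y_t^\top s_t=\pm\Delta_ts$ with $\Delta_t=|\det Y_t|/|\det(Y_t|_{s^\perp})|$, and almost surely
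\begin{equation}\label{rates}
\tfrac1t\log\Delta_t\to\lambda_1,\qquad
\tfrac1t\log\|Y_t|_{s^\perp}\|\to\lambda_2,\qquad
\tfrac1t\log\|\wedge^2Y_t\|\to\lambda_1+\lambda_2.
\end{equation}
The convergence in probability is uniform in $x$, since $P_1(x,\cdot)\le C\pi$ and the first unit of time has a uniformly tight effect.

The laws $\nu_x$ of $\pm s$ under $\PP_x$ satisfy $\mathcal U_t\nu=\nu$, with $H=\R^m$. Taking $t=|x-x'|$ in \eqref{equi} shows that they depend on $x$ in a $\frac12$-H\"older way. The same is then true of $Q(x)=\E_x[ss^\top]$. Let $E(x)=\ker Q(x)$, which is the set of $v$ with $\langle s,v\rangle=0$ almost surely. It is a proper subspace because $\operatorname{tr}Q=1$.

By the Markov property, $Y_tE(x)\subset E(X_t)$ almost surely. So the closed set on which $\dim E$ is maximal has full measure, and it must be all of $\T^d$. Thus $Q$ has constant rank, $\Pi_x$ is $\frac12$-H\"older, and $Y_tE(x)=E(X_t)$.

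\emph{Step 2: moment estimates.} For $v\notin E(x)$ we have $\E_x\langle s,v\rangle^2\ge c|\Pi_xv|^2$ and $|\langle s,v\rangle|\le|\Pi_xv|$. Hence $\PP_x(\langle s,v\rangle=0)\le1-c$. Since $Y_tv\notin E(X_t)$, the same bound holds conditionally on the path up to any time $t$. By L\'evy's zero-one law, $\langle s,v\rangle\ne0$ almost surely. By compactness and the continuity of $\nu_x$,
\[
\PP_x(|\langle s,\n\rangle|\le\eta)\to0\qquad\text{as }\eta\to0,
\]
uniformly in $x$ and in unit $\n\perp E(x)$. Moreover, $s_t\perp E(X_t)$, so
\[
|\Pi_{X_t}Y_t\n|\ge|\langle s_t,Y_t\n\rangle|=\Delta_t|\langle s,\n\rangle|.
\]

For unit $\n,\n'\perp E(x)$, consider the ratios
\[
R_t=\frac{\|Y_t(I-\Pi_x)\|}{|\Pi_{X_t}Y_t\n|},\qquad
R'_t=\frac{\|\wedge^2Y_t\|}{|\Pi_{X_t}Y_t\n|\,|\Pi_{X_t}Y_t\n'|}.
\]
The first vanishes if $E=\{0\}$, and the second if $m=1$. Otherwise their logarithms, divided by $t$, are bounded in mean square for $t\ge1$. By \eqref{rates} and $E(x)\subset s^\perp$, there is an integer $t$ such that both logarithms have expectation at most $-1$, uniformly in $x,\n,\n'$.

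The inequality $e^y\le1+y+y^2e^{|y|}$ now shows that both ratios have $\theta$th moment at most $1-\theta/2$ at this time, provided $\theta$ is small. By the invariance of $E$, the suprema of these moments over $x,\n,\n'$ are submultiplicative in time. Hence
\begin{equation}\label{RR}
\E_xR_k^\theta+\E_x(R'_k)^\theta\le Ce^{-ck},
\end{equation}
which contains \eqref{repel}. For $\n=\Pi_xv/|\Pi_xv|$ we also have
\[
\rho(X_k,Y_kv)^{-1}\le R_k\,\rho(x,v)^{-1}+\|Y_k\|\|Y_k^{-1}\|.
\]
Iterating this bound over intervals of a fixed large length gives
\begin{equation}\label{exactdrift}
\sup_k\E_x\,\rho(X_k,Y_kv)^{-\theta}\le C\rho(x,v)^{-\theta}.
\end{equation}

\emph{Step 3: relaxation.} Let $g_k(x,v)=\E_x\log(|Y_{k+1}v|/|Y_kv|)$. These functions are uniformly bounded, and $g_0$ is Lipschitz in the direction of $v$. The sine of the angle between $Y_kv$ and $Y_kv'$ is at most $R'_k/(\rho(x,v)\rho(x,v'))$, where $\n,\n'$ are the directions of $\Pi_xv,\Pi_xv'$. So \eqref{RR} gives
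\[
|g_k(x,v)-g_k(x,v')|\le C\big(\rho(x,v)\rho(x,v')\big)^{-\theta}e^{-ck}.
\]
Choose a Borel unit vector $\n(x)\perp E(x)$ and put $\bar g_k(x)=g_k(x,\n(x))$. By the Markov property, \eqref{exactdrift} and the mixing of $X$,
\begin{equation}\label{gk}
g_{i+k}(x,v)=\pi(\bar g_k)+O\big(e^{-ci}+\rho(x,v)^{-\theta}e^{-ck}\big).
\end{equation}
Since $\langle s,v\rangle\ne0$ almost surely, the Ces\`aro averages in $i$ of the left side tend to $\lambda_1$. Taking $v=\n(x)$ gives $|\pi(\bar g_k)-\lambda_1|\le Ce^{-ck}$. Now \eqref{gk} with $i\in\{k,k+1\}$ gives \eqref{relax}.\qed

\subsection{Proof of Proposition \ref{prop:occupation}}
We may assume that $E\ne\{0\}$, since otherwise $\rho\equiv1$. Then $\mu\ge1/K$. For a subspace $F$, write $F_k=M_k\cdots M_1F$.

\emph{Step 1: one block.} Let $v$ be a unit vector with $\rho=\rho(x,v)\ge K^{-50m}$, and let $\n=\Pi v/\rho$. By Lemma \ref{le:block}(b),
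\[
|\Pi'Mv|\ge\rho|\Pi'M\n|-\delta\ge\tfrac12\rho|\Pi'M\n|,\qquad |Mv|\le\mu+\rho\|M\|.
\]
Therefore
\[
\rho(x',Mv)^{-1}\le\frac{2\mu}{|\Pi'M\n|}\,\rho^{-1}+4\|M\|\|M^{-1}\|.
\]
Apply these bounds to a vector at which $\rho(x,F)$ is attained. By Lemma \ref{le:block}, whenever $\rho(x,F)\ge K^{-50m}$,
\begin{equation}\label{drift}
\rho(x',MF)\ge K^{-3}\rho(x,F),\qquad
\E\,\rho(x',MF)^{-\theta}\le\tfrac12\rho(x,F)^{-\theta}+C.
\end{equation}

For $1\le r\le m$, introduce the thresholds
\[
\eta_r=K^{-10(m+1-r)},\qquad\varepsilon_r=K^{-10m-4r},
\]
which satisfy $K^{-14m}\le\varepsilon_r\le K^{-4}\eta_r$. For an $r$-dimensional subspace $F$, let
\[
T_F=\min\{k\ge0:\rho(x_k,F_k)\ge\eta_r\}.
\]
We prove the following two statements for all $x$ and all $r$-dimensional $F$ with $\rho(x,F)\ge\varepsilon_r$.
\begin{itemize}
\item[$(H_r)$] $\E T_F\le CL^{m-r}$.
\item[$(O_r)$] For every bounded stopping time $\varsigma$,
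\[
\E\,\#\{k<\varsigma:\rho(x_k,F_k)<\eta_r/K\}\le CL^{m-r}\big(1+K^{-\theta}\E\varsigma\big).
\]
\end{itemize}
The proposition is $(O_1)$ with $\varsigma=n$. The statement $(H_m)$ is trivial, because $\rho(x,\R^m)=1$. We show that $(H_r)\Rightarrow(O_r)$ and that $(O_{r+1})\Rightarrow(H_r)$.

\emph{Step 2: $(H_r)$ implies $(O_r)$.} Write $\rho_k=\rho(x_k,F_k)$ and $\eta=\eta_r/K$. An \emph{episode} starts at a time with $\rho_k<\eta$ that is not in an earlier episode. It lasts up to, but not including, the next time with $\rho_k\ge\eta_r$. At the start of an episode we have $\rho_k\ge\varepsilon_r$, by \eqref{drift} or, if $k=0$, by hypothesis. So each episode has conditional mean length at most $CL^{m-r}$.

Put $V_k=\rho_k^{-\theta}$ outside episodes and $V_k=\frac12\eta^{-\theta}$ during episodes. Then $V_0\le\eta^{-\theta}$. If $k$ is in an episode, no episode starts at $k+1$, and $V_{k+1}\le V_k$ because $K^{-\theta}\le\frac12$. If $k$ is not in an episode, then
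\[
V_{k+1}+\tfrac12\eta^{-\theta}\bm1_{\{\text{an episode starts at }k+1\}}\le\rho_{k+1}^{-\theta},
\]
and by \eqref{drift} the right side has conditional mean at most $V_k+C$. By optional stopping, the mean number of episodes starting in $[0,\varsigma]$ is at most $3+C\eta^\theta\E\varsigma$. Since $\eta\le1/K$, this proves $(O_r)$.

\emph{Step 3: two separated subspaces cannot both stay trapped.} Assume $(O_{r+1})$ and put $\varepsilon=K^{-3}\varepsilon_r\ge\varepsilon_{r+1}$. We claim that for $r$-dimensional subspaces $F$ and $Z$,
\begin{equation}\label{pair}
\rho(x,F)\ge\varepsilon,\quad\rho(x,Z)<\varepsilon/2\qquad\Longrightarrow\qquad\E\min(T_F,T_Z)\le CL^{m-r}.
\end{equation}

Choose a unit $w\in F$ with $|\Pi_xw|\ge\varepsilon$. Then $\dist(w,Z)\ge\varepsilon/2$. The subspace $\Gamma=Z\oplus\R w$ has dimension $r+1$, and $\rho(x,\Gamma)\ge\varepsilon_{r+1}$. Let $w_k$ be the normalized image of $w$ after $k$ blocks. Put $\eta=\eta_{r+1}/K=K^9\eta_r$ and
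\[
\Phi_k=\dist(w_k,Z_k)\,\max\big(\rho(x_k,\Gamma_k),\eta\big)\le1 .
\]
We always have $\Phi_{k+1}\ge K^{-2}\eta\,\Phi_k$. Thus $\log\Phi_k$ decreases by at most $CL$ in one block.

Now let $k<\min(T_F,T_Z)$ and suppose that $\rho(x_k,\Gamma_k)\ge\eta$. Drop the index $k$, and let $(x',M)$ be the next block. Both $\rho(x,w)$ and $\rho(x,Z)$ are less than $\eta_r$. Let $p$ be a unit normal of $Z$ in $\Gamma$. Then
\[
|\Pi p|\ge\rho(x,\Gamma)-\eta_r\ge\tfrac12\rho(x,\Gamma).
\]
Put $\n=\Pi p/|\Pi p|$ and decompose $Mp=p'+z'$, with $z'\in MZ$ and $p'\perp MZ$. We have $|z'|\le K$ and $\rho(x',MZ)\le K(K\eta_r+\delta)\le2K^2\eta_r$. Since $p'\in M\Gamma$,
\[
|p'|\,\rho(x',M\Gamma)\ge|\Pi'p'|\ge|\Pi p|\,|\Pi'M\n|-\delta-2K^3\eta_r\ge\tfrac14\rho(x,\Gamma)\,|\Pi'M\n|.
\]
The last inequality uses $|\Pi p|\,|\Pi'M\n|\ge K^8\eta_r/4$. Furthermore,
\[
\dist(Mw,MZ)=|p'|\dist(w,Z),\qquad |Mw|\le\mu+K\eta_r\le2\mu.
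\]
Hence $\Phi_{k+1}\ge\Phi_k\,|\Pi'M\n|/(8\mu)$. By Lemma \ref{le:block}(c) and Jensen's inequality, $\log\Phi_k$ increases in conditional mean by at least $\log(100/8)>1$.

Let $\varsigma=\min(T_F,T_Z,n)$. Since $\log\Phi_0\ge-CL$ and $\log\Phi_\varsigma\le0$, summation and $(O_{r+1})$ give
\[
\E\varsigma\le CL+CL\,\E\,\#\{k<\varsigma:\rho(x_k,\Gamma_k)<\eta\}\le CL^{m-r}\big(1+K^{-\theta}\E\varsigma\big).
\]
As $L^mK^{-\theta}\to0$, the last term can be absorbed. Letting $n\to\infty$ proves \eqref{pair}.

\emph{Step 4: comparison with the subspace that stays longest.} Fix a discount factor $\omega\in(0,1)$. For $r$-dimensional subspaces, define
\[
u(x,F)=\E_x\sum_{k<T_F}\omega^k,\qquad U(x)=\sup_Fu(x,F),\qquad S=\sup_xU(x)<\infty.
\]
The function $u(x,\cdot)$ is lower semicontinuous. So the supremum may be taken over a countable set, and $U$ is Borel. All constants below are independent of $\omega$.

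We have $U(x)\le1+\E_xU(x_1)$. The lower density bound in Lemma \ref{le:block}(a) then gives $S\le1+S-c\int(S-U)\,\rmd y$. The upper density bound now yields
\begin{equation}\label{deficit}
\E_x[S-U(x_1)]\le C\qquad\text{for every }x.
\end{equation}
We claim that
\begin{equation}\label{claim}
u(x,F)\le CL^{m-r}+S-U(x)\qquad\text{whenever }\rho(x,F)\ge\varepsilon.
\end{equation}
To prove this, choose $Z$ with $u(x,Z)\ge U(x)-1$.

Suppose first that $\rho(x,Z)<\varepsilon/2$. At the time $\min(T_F,T_Z)$, the function $u$ vanishes for one of the two evolved subspaces and is at most $S$ for the other. By the strong Markov property,
\[
u(x,F)+u(x,Z)\le2\,\E\min(T_F,T_Z)+S.
\]
So \eqref{claim} follows from \eqref{pair}.

Suppose next that $\rho(x,Z)\ge\varepsilon/2$. As long as $\rho(x_k,Z_k)\in[K^{-50m},\eta_r)$, the quantity $\rho(x_k,Z_k)^{-\theta}$ contracts in conditional mean by the factor $\frac34$, by \eqref{drift}. The probability of leaving this interval downward is therefore at most $(2/\varepsilon)^\theta K^{-50m\theta}\le\frac14$. The probability of staying in it for $k_0=\lceil CL\rceil$ blocks is at most $(\frac34)^{k_0}(2/\varepsilon)^\theta\le\frac14$. Hence $\PP(T_Z>k_0)\le\frac12$, and $U(x)-1\le k_0+S/2$. This gives
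\[
u(x,F)\le U(x)\le2k_0+2+S-U(x),
\]
which proves \eqref{claim} in this case too.

Finally, let $\rho(x,F)\ge\varepsilon_r$. Then $\rho(x_1,F_1)\ge\varepsilon$ by \eqref{drift}. So \eqref{claim} and \eqref{deficit} give
\[
u(x,F)\le1+\E_x\,u(x_1,F_1)\le CL^{m-r}.
\]
Letting $\omega\uparrow1$ proves $(H_r)$ and completes the induction.\qed

\section{Sharpness of the convergence rate}\label{Sec:sharp}
Our example consists of two independent copies of a standard flow on the circle (cf.\ \cite{Bax}), written in curved coordinates. Let
\[
\rmd\phi_1=\sin\phi_1\,\rmd W^1+\cos\phi_1\,\rmd W^2,\qquad
\rmd\phi_2=\sin\phi_2\,\rmd W^3+\cos\phi_2\,\rmd W^4,
\]
and put
\begin{equation}\label{example}
X=h(\phi),\qquad h(\phi)=\big(\phi_1+\tfrac12\sin\phi_2,\ \phi_2+\tfrac12\sin\phi_1\big).
\end{equation}
The map $h$ is an analytic diffeomorphism of $\T^2$, since $h-\mathrm{id}$ is a contraction. With $e_i=\partial_ih$, the process $X$ solves an analytic elliptic SDE whose coefficients at the point $h(\phi)$ are
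\[
(\sigma_1,\dots,\sigma_4)=(\sin\phi_1\,e_1,\ \cos\phi_1\,e_1,\ \sin\phi_2\,e_2,\ \cos\phi_2\,e_2),\qquad b=\tfrac12(\partial_1^2h+\partial_2^2h).
\]
In the frame $(e_1,e_2)$, the derivative of its time-one map is
\[
D=\operatorname{diag}\big(e^{B_1-1/2},e^{B_2-1/2}\big),
\]
where $B_1$ and $B_2$ are independent standard normal variables. Hence $\lambda_1=\lambda_2=-\frac12$.

\begin{thm}\label{thm:sharp}
For the SDE \eqref{example} and its variational equation, the Euler scheme \eqref{Euler} satisfies
\[
\frac c{|\log\tau|}\le\lambda_1^\tau-\lambda_1\le\frac C{|\log\tau|}
\]
for all sufficiently small $\tau$.
\end{thm}

\begin{proof}
The upper bound is Theorem \ref{thm:upper}. For the lower bound, use ordinary blocks with $\ell=1$. Express the block matrices $M$ in the frame $(e_1,e_2)$, which does not change the exponents.

Apply (S2) afresh in each block. This couples the successive matrices $M$ with independent copies of $D$, each independent of the past. Put $R=L/100$, and call a block \emph{good} if $\|M-D\|\le\tau^{1/4}$ and $|B_1|,|B_2|\le R/10$. A block is good with conditional probability $1-O(\tau)$.

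For a vector $v=(v^1,v^2)$, let $t=v^2/v^1$ be its slope and let $y=-\log|t|$. Primes denote images under $M$. The formula for a M\"obius map shows that, for a good block,
\begin{align}
|y|\le R\ &\Longrightarrow\ y'=y+B_1-B_2+O(\tau^{1/5}),\label{g1}\\
|t|\le e^{-R/2}\ &\Longrightarrow\ |t'|\le1,\label{g2}\\
|t|,|\tilde t|\le1\ &\Longrightarrow\ |t'-\tilde t'|\ge e^{B_2-B_1-\tau^{1/5}}|t-\tilde t|.\label{g3}
\end{align}
Let $y_k$ be the value of $y$ after $k$ blocks.

\emph{Step 1: each visit to $[-R,R]$ adds $c/R$ to the growth.} Define the convex $C^1$ function
\[
\chi(y)=\begin{cases}y^2/(8R),&|y|\le2R,\\ (|y|-R)/2,&|y|\ge2R,\end{cases}
\]
and put $\Psi(v)=\frac12\log|v^1v^2|+\chi(y)$. For $|y|\ge2R$ this equals $\log\max_i|v^i|-R/2$, which also defines $\Psi$ on the axes. Thus
\[
\big|\Psi(v)-\log|v|\big|\le R,\qquad|\nabla\Psi(v)|\le Ce^{2R}/|v|.
\]
Since $\chi$ is convex and $\chi''=1/(4R)$ on $(-2R,2R)$,
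\[
\E\Psi(Dv)-\Psi(v)\ge-\tfrac12+\frac cR\bm1_{\{|y|\le R\}}.
\]
For a good block, $|\Psi(Mv)-\Psi(Dv)|\le Ce^{2.1R}\tau^{1/4}\le\tau^{1/5}$. The other blocks contribute $O(L\tau^{1/2})$ to the mean of this difference, by the Cauchy--Schwarz inequality. Summing over the blocks, we obtain
\begin{equation}\label{gain}
N\tau\lambda_1^\tau\ge-\tfrac12-C\tau^{1/5}+\frac cR\liminf_{n\to\infty}\frac1n\sum_{k<n}\PP(|y_k|\le R).
\end{equation}
It remains to bound the lower limit from below by a positive constant.

\emph{Step 2: the scheme splits a direction in two.} Suppose that $y_0>R/2$. We construct two copies of the first block that have the same final position and whose final slopes satisfy, with probability at least $c$,
\begin{equation}\label{split}
|t|,|\tilde t|\le1,\qquad|t-\tilde t|\ge c\tau.
\end{equation}

The two copies share the first $N-1$ steps. By (S2), with probability at least $c$ we then have $|\sin\phi_1|\ge\frac12$, and the unit tangent vector $v$, in the coordinates of $\T^2$, is within $o(1)$ of $\pm e_1/|e_1|$. Write $A(\xi)=\sum_j\xi^jD\sigma_j$ and
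\[
\xi_0=(\cos\phi_1,-\sin\phi_1,0,0),\qquad\xi_1=(\sin\phi_1,\cos\phi_1,0,0).
\]
Direct differentiation gives
\[
\sum_j\xi_0^j\sigma_j=0,\qquad A(\xi_0)e_1=e_1,\qquad A(\xi_1)e_1=\partial_1e_1,\qquad|\partial_1e_1\wedge e_1|=\tfrac12|\sin\phi_1|.
\]

Decompose the last increment as $\zeta=z\xi_0+\zeta'$ with $\zeta'\perp\xi_0$, and use $-z\xi_0+\zeta'$ for the second copy. This reflection preserves both the law of the increment and the new position. The two new tangent vectors $v^\pm$ satisfy
\[
|v^+\wedge v^-|=2|z|\,\big|(v+\tau\,Db\,v+A(\zeta')v)\wedge A(\xi_0)v\big|.
\]
The last wedge product is an affine function of $\zeta'$, and its derivative in the direction $\xi_1$ is bounded away from zero. For a Gaussian increment, both it and $z$ therefore exceed $c\sqrt\tau$ in absolute value with probability at least $c$. The truncation changes this probability by $o(1)$. Since $v^\pm=v+o(1)$, we obtain \eqref{split}.

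\emph{Step 3: return to $[-R,R]$.} Let $n_0=\lceil R^2\rceil$. Continue the two copies with common increments, so that they see the same matrices. With probability at least $c$, the next $n_0$ blocks are all good and the sum of $B_2-B_1$ over them exceeds $2L=200R$.

On this event and \eqref{split}, the two slopes cannot both stay in $[-e^{-R/2},e^{-R/2}]$. Indeed, by \eqref{g3} their final difference would be at least $c\tau\cdot\tau^{-2}$, which is impossible. By \eqref{g2} and \eqref{split}, the first slope found outside this interval has $0\le y\le R/2$.

Each copy has the law of the scheme. So the scheme reaches $\{|y|\le R/2\}$ within $n_0+1$ blocks with probability at least $c$. The same holds if $y_0<-R/2$, because the example is symmetric in the two coordinates. From $\{|y|\le R/2\}$, by \eqref{g1} and Brownian scaling, the process stays in $[-R,R]$ for the next $n_0$ blocks with probability at least $c$.

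Thus every window of $2n_0+2$ blocks contains on average at least $cn_0$ visits to $[-R,R]$. Inserting this into \eqref{gain} and using $N\tau=1+O(\tau)$ completes the proof.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{le:Euler} and \ref{le:coupling}}\label{App}

\begin{proof}[Proof of Lemma \ref{le:Euler}]
Property (S1) is immediate. Put $\epsilon_\tau=\exp(-\tau^{-1/3}/4)$ and call an increment \emph{large} if its norm exceeds $\tau^{1/3}$. On the set of large increments, the density of $N(0,\tau I_q)$ is at most $C\epsilon_\tau$ times that of $N(0,2\tau I_q)$.

For (S2), take $\zeta_k=W_{(k+1)\tau}-W_{k\tau}$ unless this increment is large, in which case draw $\zeta_k$ independently. Outside an event of probability $C\epsilon_\tau/\tau$, the scheme agrees on $[0,T]$ with the ordinary Euler--Maruyama scheme. The latter has uniform strong error $O(\tau^{1/2})$ in every moment. For $X$ this is classical. For $Y$ it follows from the Burkholder--Davis--Gundy and Gronwall inequalities, because
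\[
\|A_j(x)y-A_j(x')y'\|\le C\|y-y'\|+C\|y\|\,|x-x'|
\]
and the exact solution has all moments.

By the symmetry of $\zeta_k$, the matrices $J_k^{\pm1}-I$ have conditional mean $O(\tau)$ and conditional $p$th moment $O(\tau^{p/2})$. The discrete versions of the same inequalities therefore bound all moments of $\max_{k\tau\le T}\|(Y_k^\tau)^{\pm1}\|$. The Cauchy--Schwarz inequality handles the exceptional event.

For (S3), the one-step bound follows from ellipticity. We use the following result of Lemaire and Menozzi \cite[Theorem 2.1]{LM}. For a bounded drift and a bounded, uniformly elliptic, H\"older diffusion matrix, the transition densities of the Euler--Maruyama scheme on a fixed time interval are bounded above and below by constant multiples of Gaussian kernels, with constants that do not depend on the step size. Let $k=\lceil1/\tau\rceil$. After rescaling time by the factor $k\tau\in[1,2]$ and periodizing, the $k$-step Euler--Maruyama density on $\T^d$ lies between $c$ and $C$.

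Paths with a large increment among the first $k-1$ steps contribute at most $Ck\epsilon_\tau\tau^{-d/2}$ to this density, by the one-step bound for the last step. Paths with a large last increment contribute at most $C\epsilon_\tau\tau^{-d/2}$. Removing these paths and normalizing gives the law of $X_k^\tau$, and (S3) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:coupling}]
Put $t=\tau^{\kappa/2}$. Suppose that at the start of a block the exact solution is at $x$ and the scheme is at $x'$, with $|x-x'|\le t$. Introduce a second exact solution $(X',Y')$ started at $x'$.

By \eqref{basic}, the two exact solutions can be coupled on $[0,t]$ so that $X_t=X'_t$ outside an event of probability $C\sqrt t$. After time $t$, drive them by the same Brownian motion. When they have met,
\[
X_\ell=X'_\ell,\qquad Y_\ell-Y'_\ell=Y_\ell Y_t^{-1}(Y_t-Y'_t).
\]
By \eqref{basic}, the last matrix has norm at most $t^{1/4}$ outside an event of probability $C\sqrt t$.

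By (S2) and \eqref{basic}, the numerical block started at $x'$ can be coupled with $(X',Y')$ so that its position and matrix are within $t$ of $(X'_\ell,Y'_\ell)$, outside an event of probability $O(\tau)$. This is still true after a change of $O(\tau)$ in total variation.

Glue the two couplings along $(X',Y')$. Outside an event of probability $C\sqrt t\le\tau^\alpha$, the new positions are again within $t$ of each other, and the matrices differ by at most $t^{1/4}+t\le\tau^\alpha$. Iterating this construction proves the lemma.
\end{proof}

\end{document}
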